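\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tI}{\tau_{\mathrm{I}}}
\newcommand{\tII}{\tau_{\mathrm{II}}}

\title[The Stefan problem and free targets: a short proof]
{The Stefan problem and free targets of Brownian stopping: a short proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
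\subjclass[2020]{60G40, 35R35, 80A22}
\keywords{Stopping times, obstacle problem, free boundary, supercooled Stefan problem}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main results of I.~C.~Kim and
Y.-H.~Kim on optimal Brownian stopping under a density constraint. These are the
well-posedness, universality, saturation and monotonicity of the free target
problem, and the resulting global-time existence and weak-strong uniqueness for
the supercooled Stefan problem. The optimal stopping times are written down as
hitting times of the zero sets of two obstacle problems. A single comparison
inequality identifies their distributions and proves their optimality. No result
on Skorokhod embeddings is used. We also show that one of the original existence
statements needs a condition on the insulated set, and we give the necessary and
sufficient one.
\end{abstract}

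\maketitle
\tableofcontents

\section{Introduction}

Suppose that a cloud of Brownian particles must come to rest, and that each
location can hold only a limited density of resting particles. Where should the
particles stop, and when? Kim and Kim \cite{KK} posed this question in the
following form.

\begin{problem}\label{prob}
Let $\mu,f\in L^\infty(\R^d)$ be nonnegative, with $\mu$ compactly supported.
Call an almost surely finite randomized stopping time $\sigma$ \emph{admissible}
if, for Brownian motion with $W_0\sim\mu$, the distribution $\nu^\sigma$ of
$W_\sigma$ satisfies $\nu^\sigma\le f$. Among admissible $\sigma$, minimize
\begin{equation}\label{eq:cost}
\mathcal C(\sigma)=\E\Big[\int_0^\sigma L(W_t,t)\,dt\Big].
\end{equation}
\end{problem}

The Lagrangian $L$ is continuous, nonnegative and bounded. The cost is of
\emph{type} (I) if $L$ is strictly increasing in $t$, and of \emph{type} (II) if
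it is strictly decreasing in $t$. As in \cite{KK}, we assume that there is room
for the particles, in the sense of the subharmonic order:
\begin{equation}\label{eq:room}
\mu\le_{SH}\bar\nu\quad\text{for some compactly supported }0\le\bar\nu\le f.
\end{equation}
In \cite{KK} all competing targets are compactly supported. We do not impose
this, but the optimal target will have the property.

\medskip

It is proved in \cite{KK} that Problem~\ref{prob} has a unique solution, given by
the hitting time of a closed barrier that is monotone in time. The optimal target
is universal: it is the same for all costs of both types. It saturates the
constraint wherever particles move, and it is monotone and $L^1$-contractive in
$\mu$. We reprove these facts in Theorems~\ref{thm:sat}, \ref{thm:opt} and
\ref{thm:mono}.

\medskip

Their main application concerns the one-phase Stefan problems
\begin{align}
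(\eta-\chi_{\{\eta>0\}})_t-\tfrac12\Delta\eta&=0,\tag{$St_1$}\\
(\eta+\chi_{\{\eta>0\}})_t-\tfrac12\Delta\eta&=0.\tag{$St_2$}
\end{align}
The second describes melting and is stable. The first describes the freezing of a
supercooled liquid and is ill-posed. Its data are an initial density $\mu$ and an
initial domain $E$, and in general these do not determine the solution
\cite[Proposition 6.3]{KK}. In outline, the theorem of Kim and Kim is this:

\medskip

{\it Every bounded, compactly supported $\mu\ge0$ admits initial domains
$E\supset\supp\mu$, obtained from an elliptic obstacle problem, from which
$(St_1)$ has a global-time weak solution. The solution and its initial domain are
determined by $\mu$ and by the region in which freezing is forbidden.}

\medskip

\noindent The two precise forms are contained in Theorems~\ref{thm:St1} and
\ref{thm:unique} and Corollary~\ref{cor:ws}.
\begin{itemize}
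\item[(a)] If $\mu>1$ on $\{\mu>0\}$, exactly one weak solution with initial
density $\mu$ vanishes in finite time. It is also the only weak solution with its
initial density and domain.
\item[(b)] If $K\supset\supp\mu$ is compact and $|\partial K|=0$, exactly one
weak solution with initial density $\mu$ eventually freezes all of its initial
domain outside $K$ and none of it inside $K$. For $K=\supp\mu$, the set that
never freezes is $K$.
\end{itemize}
The corresponding result for $(St_2)$ is Theorem~\ref{thm:St2}.

\medskip

Statement (b) appears in \cite[Theorem 9.4 and Corollary 9.10]{KK} with no
condition on $\partial K$. In that generality the existence assertion is false,
as Example~\ref{ex:cantor} shows with a Cantor set of positive measure. For an
arbitrary compact $K$ we prove uniqueness, together with a necessary and
sufficient condition for existence. So the existence assertion is recovered in
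every case in which it holds.

\subsection{The connection between Problem~\ref{prob} and the obstacle problem}

The proof in \cite{KK} starts from the solution of the optimal Skorokhod problem
with a fixed target \cite{BCH,GKP}, which rests on a monotonicity principle or on
dual attainment. It then uses harmonic measure estimates to locate the stopped
mass, a uniqueness theorem for Eulerian flows to close the barrier, and
modifications of stopping times to obtain monotonicity and saturation. The
nonlocal version \cite{CKKN} follows the same plan, and the later works
\cite{CKK,CKM} quote these results.

We go in the opposite direction. With $H=\partial_t-\frac12\Delta$, we first solve
\begin{equation}\label{eq:two}
\begin{aligned}
\min\{Hv+f-\mu,\ v\}&=0, & v(\cdot,0)&=0,\\
\min\{Hw+f,\ w\}&=0, & w(\cdot,0)&=u:=v(\cdot,\infty).
\end{aligned}
\end{equation}
The occupation densities of an admissible stopping time before and after time $t$
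are supersolutions of these two problems. So $v$ and $w$ give lower bounds for the
costs of type (II) and (I). The whole difficulty is to show that the hitting times
of $\{v=0\}$ and $\{w=0\}$ attain the bounds. For this we compare a solution $z$
with its own time shift, once in each order. The two inequalities squeeze
$\partial_tz$, and reversing the Brownian path shows that $|\partial_tz|$ is the
density of the particles that have not yet reached $\{z=0\}$
(Theorem~\ref{thm:key}). Universality is then the identity
$w(\cdot,0)=v(\cdot,\infty)$, and saturation is the equation in $\{z>0\}$.

\medskip

Several ingredients have a history. The two kinds of barrier are those of Root
\cite{Root} and Rost \cite{Rost71}. Proving optimality by minimizing occupation
measures is due to Rost \cite{Rost76}. The link with obstacle problems is
developed in \cite{CW,GOR} in one dimension, and for type (I) and general Markov
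processes in \cite{GOZ}, which builds on Rost's existence theorem. The problems
\eqref{eq:two}, with the optimal target in place of $f$, are noted in
\cite[Section 4.3]{KK}. The function $u$ is the potential of partial balayage
\cite{GS}. Integrating the Stefan problem in time goes back to Duvaut \cite{Duv},
and in the supercooled case to DiBenedetto and Friedman \cite{DF}.

Closest to Theorem~\ref{thm:key} are McConnell \cite{McC} and De Angelis
\cite{DeA}. For Rost's barrier on the line, they identify the time derivative of
an optimal stopping value with a killed transition density. The proof in
\cite{DeA} passes through a study of the stopping boundaries and the continuity of
that derivative. Time reversal also underlies \cite{COT,BCGH}. Bounding one-sided
derivatives by reusing an optimal rule is the familiar envelope argument; see for
instance \cite{DS}. Our contribution is to see that this argument, which gives the
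derivative only almost everywhere, is enough. It needs no information on the free
boundary, treats both types at once in every dimension, and applies directly to
the constraint $f$, so that no target has to be found first.

\subsection{Remarks on the scope of the proof}

We use only textbook facts: Duhamel's and Dynkin's formulas, maximum principles,
interior regularity, and the reversibility of Brownian motion. The obstacle
problem is solved from scratch. The optimal Skorokhod theorem for bounded,
compactly supported densities comes out as a special case
(Remark~\ref{rmk:fixed}). We do not revisit the strict monotonicity of barrier
functions \cite[Theorem 10.2]{KK}, or the description of arbitrary weak solutions
in \cite[Section 6]{KK}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and records the standard facts that we need.

\subsection{Notation}
\begin{itemize}
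\item An absolutely continuous measure is identified with its density. Relations
between densities hold almost everywhere.
\item $z(t)$ means $z(\cdot,t)$, and $g=g^+-g^-$.
\item $P_t=e^{t\Delta/2}$ is the heat semigroup, $p_t$ is its kernel, and
$A_h=\frac1h\int_0^hP_r\,dr$. For bounded $g$ we have $A_hg\to g$ a.e.\ as
$h\downarrow0$.
\item Under $\Pb_x$ the Brownian motion $W$ starts from $x$, and
$\Pb=\int\Pb_x\,\mu(x)\,dx$. The mass of $\mu$ need not be one.
\end{itemize}

\subsection{The heat equation with a bounded source}

Let $a$ be bounded and continuous on $\R^d$, and let $k$ be bounded and measurable
on $\R^d\times(0,\infty)$. When we write $Hz=k$ and $z(0)=a$, we mean the function
\begin{equation}\label{eq:duhamel}
z(t)=P_ta+\int_0^tP_{t-r}k(r)\,dr,
\end{equation}
which is continuous on $\R^d\times[0,\infty)$. By uniqueness for the heat
equation, \eqref{eq:duhamel} represents every distributional solution of this
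Cauchy problem in $L^\infty_{loc}([0,\infty);L^1+L^\infty)$, even when $a$ is only
in $L^1+L^\infty$. The formula gives
\begin{equation}\label{eq:step}
\|z(t+h)-P_hz(t)\|_\infty\le h\|k\|_\infty .
\end{equation}
By the Markov property, $z(W_t,T-t)+\int_0^tk(W_r,T-r)\,dr$ is a bounded
continuous martingale on $[0,T]$. Hence, for every stopping time $\theta\le T$,
\begin{equation}\label{eq:dynkin}
z(y,T)=\E_y\Big[z(W_\theta,T-\theta)+\int_0^\theta Hz(W_r,T-r)\,dr\Big].
\end{equation}
Changing $k$ on a null set affects neither \eqref{eq:duhamel} nor
\eqref{eq:dynkin}.

\subsection{Randomized stopping times and their Eulerian flows}

A \emph{randomized stopping time} is a stopping time of a right-continuous
filtration in which $W$ is a Brownian motion. The filtration may carry additional
randomness. For such a time $\sigma$, let $\eta^\sigma(t)$ be the distribution of
$W_t$ on $\{\sigma>t\}$, and let $\nu^\sigma_t$ be the distribution of $W_\sigma$
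on $\{\sigma\le t\}$. Then
\begin{equation}\label{eq:decay}
0\le\eta^\sigma(t)\le P_t\mu\le
\min\{\|\mu\|_\infty,\ (2\pi t)^{-d/2}\|\mu\|_1\}.
\end{equation}
Put $v^\sigma(t)=\int_0^t\eta^\sigma(r)\,dr$. Dynkin's formula at $\sigma\wedge t$,
for test functions on $\R^d$, reads
\begin{equation}\label{eq:euler}
\eta^\sigma(t)+\nu^\sigma_t=\mu+\tfrac12\Delta v^\sigma(t),
\qquad\text{so that}\qquad Hv^\sigma=\mu-\nu^\sigma_t .
\end{equation}
We have $\mathcal C(\sigma)=\iint L\eta^\sigma$ and
$\E[\sigma]=\int v^\sigma(\infty)$. If the latter is finite, letting $t\to\infty$
gives
\begin{equation}\label{eq:target}
\nu^\sigma=\mu+\tfrac12\Delta v^\sigma(\infty).
\end{equation}

\subsection{Subharmonic order}

We write $\mu\le_{SH}\bar\nu$ if $\int\varphi\mu\le\int\varphi\bar\nu$ for all
smooth subharmonic $\varphi$ on $\R^d$. This is implied by the definition in
\cite{KK}, which allows more test functions. Assumption \eqref{eq:room} enters
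only through the next lemma.

\begin{lemma}\label{lem:ubar}
Under \eqref{eq:room} there is a continuous, compactly supported $\bar u\ge0$ with
$\Delta\bar u\in L^\infty$ and $\mu+\frac12\Delta\bar u\le f$.
\end{lemma}

\begin{proof}
Let $N$ be the radial fundamental solution of $\frac12\Delta$, and put
$\bar u=N*(\bar\nu-\mu)$. Testing the order with $N*\psi$, for
$0\le\psi\in C_c^\infty$, gives $\bar u\ge0$. Testing it with $\pm1$ shows that
$\mu$ and $\bar\nu$ have equal mass. By Newton's theorem, $\bar u$ then has mean
zero on every large sphere centered at the origin, so it vanishes there.
\end{proof}

The conclusion of the lemma persists if $\mu$ is decreased. Also,
\eqref{eq:room} holds for every $\mu$ when $f=\chi_{K^c}$ with $K$ compact or
empty. Indeed, take for $\bar\nu$ the convolution of $\mu$ with the uniform
probability density on $\{r<|x|<2r\}$, with $r$ large.

\section{Hitting times and the obstacle problem}\label{sec:obstacle}

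In this section $g$ is a bounded measurable function on $\R^d$, independent of
time. We solve the obstacle problem with source $g$, and show that the time
derivative of the solution is the Eulerian flow of a hitting time.

\subsection{Existence and comparison}

\begin{definition}
A function $z\ge0$ of the form \eqref{eq:duhamel} is a \emph{supersolution} if
$Hz\ge g$. It is a \emph{solution} if in addition $Hz=g$ a.e.\ in $\{z>0\}$. For a
solution $z$ and $T>0$ we set
\[
\theta=T\wedge\inf\{r\in[0,T]:z(W_r,T-r)=0\}.
\]
\end{definition}

\begin{lemma}\label{lem:obstacle}
\begin{itemize}
\item[(a)] If $z$ is a solution and $\tilde z$ is a supersolution up to time $T$,
then
\begin{equation}\label{eq:compare}
(\tilde z-z)(y,T)\ \ge\ \E_y\big[(\tilde z-z)(W_T,0)\,;\ \theta=T\big].
\end{equation}
In particular, $\tilde z(0)\ge z(0)$ implies $\tilde z\ge z$.
\item[(b)] For each bounded continuous $a\ge0$ there is exactly one solution with
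$z(0)=a$. It satisfies $g\le Hz\le g^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:dynkin} to $\tilde z-z$. Before $\theta$ the path is in
$\{z>0\}$, where $H(\tilde z-z)\ge0$. On $\{\theta<T\}$ it ends at a point where
$z=0\le\tilde z$.

(b) Uniqueness follows from (a). For existence we penalize. Since
$\beta_n(r)=\min\{nr^+,1\}$ is bounded and Lipschitz, Picard iteration in
\eqref{eq:duhamel} solves
\[
Hz_n=k_n:=g^+-g^-\beta_n(z_n),\qquad z_n(0)=a .
\]
Here $g\le k_n\le g^+$, and $k_n\ge0$ on $\{z_n<0\}$. Using \eqref{eq:dynkin} at
the first time $r$ with $z_n(W_r,T-r)\ge0$, which is at most $T$, we get
$z_n\ge0$. Along a subsequence, $k_n\to k$ weakly-$*$ in $L^\infty$, and
$g\le k\le g^+$. The heat kernel is integrable on $\R^d\times(0,T)$, so $z_n$
converges pointwise to the function $z\ge0$ with $Hz=k$ and $z(0)=a$. At each
point of $\{z>0\}$ we have $k_n=g$ for large $n$. Hence $k=g$ a.e.\ there.
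\end{proof}

\subsection{The time derivative of the solution}

\begin{definition}\label{def:tau}
Given a solution $z$ and a density $0\le\eta_0\le\mu$, put
\[
\zeta=\inf\{t>0:z(W_t,t)=0\}.
\]
The randomized stopping time $\tau[z,\eta_0]$ is defined as follows. A particle
starting at $x$ is released with probability $\eta_0(x)/\mu(x)$, independently of
its path. Released particles stop at time $\zeta$, and the others at time $0$.
\end{definition}

\begin{theorem}\label{thm:key}
Let $z$ be a solution. Suppose that the functions $q_h=(z(h)-z(0))/h$ are
uniformly bounded and converge a.e.\ as $h\downarrow0$ to $q=\pm\eta_0$, where
$0\le\eta_0\le\mu$. Then $z$ is Lipschitz in $t$ and, with $\tau=\tau[z,\eta_0]$,
\[
\partial_tz=\pm\eta^\tau,\qquad Hz=g\chi_{\{z>0\}}\qquad\text{a.e.}
\]
\end{theorem}

\begin{proof}
Since $g$ does not depend on time, the shift $z^h(t)=z(t+h)$ is also a solution.
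Fix $(y,T)$ and let $\theta$ be the stopping time of $z$. Using
\eqref{eq:compare} with $z^h$ as the supersolution gives
\begin{equation}\label{eq:lower}
\frac{z(y,T+h)-z(y,T)}{h}\ \ge\ \E_y\big[q_h(W_T)\,;\ \theta=T\big].
\end{equation}
Now exchange the roles of $z$ and $z^h$, at the point $(y,T-h)$. The stopping time
of $z^h$ there is $\theta\wedge(T-h)$, with the \emph{same} $\theta$. So
\begin{equation}\label{eq:upper}
\frac{z(y,T)-z(y,T-h)}{h}\ \le\ \E_y\big[q_h(W_{T-h})\,;\ \theta\ge T-h\big].
\end{equation}
These bounds show that $z$ is Lipschitz in $t$.

As $h\downarrow0$, the events $\{\theta\ge T-h\}$ decrease to $\{\theta=T\}$.
Moreover $q_h(W_T)$ and $q_h(W_{T-h})$ both tend to $q(W_T)$ in $L^1(\Pb_y)$.
Indeed $p_{T-h}\le2^{d/2}p_T$ for $h\le T/2$. So we may replace $q_h$ by $q$, and
then $q$ by a bounded continuous function, with errors controlled by the norm of
$L^1(p_T(x-y)\,dx)$; for a continuous function the claim is clear. Thus the right
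sides of \eqref{eq:lower} and \eqref{eq:upper} have the same limit. Wherever
$\partial_tz$ exists, it follows that
\begin{equation}\label{eq:derivative}
\partial_tz(y,T)=\E_y\big[q(W_T)\,;\ \theta=T\big].
\end{equation}

The measure $\int\Pb_y\,dy$ on paths over $[0,T]$ is invariant under
$W_r\mapsto W_{T-r}$. This map turns the event
\[
\{\theta=T\}=\{z(W_r,T-r)>0\text{ for }0\le r<T\}
\]
into $\{z(W_t,t)>0\text{ for }0<t\le T\}=\{\zeta>T\}$. Hence, for a.e.\ $T$ and
all $\varphi\in C_c(\R^d)$,
\[
\int\varphi\,\partial_tz(T)\,dy
=\int q(x)\,\E_x\big[\varphi(W_T)\,;\ \zeta>T\big]\,dx
=\pm\int\varphi\,\eta^\tau(T)\,dy .
\]

Finally, $\frac12\Delta z=\partial_tz-Hz$ is bounded, so $z(t)\in W^{2,2}_{loc}$
for a.e.\ $t$. The gradient of a Sobolev function vanishes a.e.\ on each of its
level sets \cite[Lemma 7.7]{GT}. Applying this twice gives $\Delta z=0$ a.e.\ on
$\{z=0\}$. Also $\partial_tz=0$ a.e.\ on this set, because $z\ge0$. So $Hz=0$
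a.e.\ there.
\end{proof}

\section{Optimal target problem}\label{sec:target}

We now apply Theorem~\ref{thm:key} to the two problems \eqref{eq:two}. This
produces two stopping times with the same target, which we then show to be
optimal.

\subsection{The barriers and the saturation property}

\begin{theorem}[Saturation]\label{thm:sat}
Assume \eqref{eq:room}. Let $v$ be the solution with $g=\mu-f$ and $v(0)=0$. As
$t\to\infty$, $v(t)$ increases uniformly to a continuous, compactly supported
function $u$. Let $w$ be the solution with $g=-f$ and $w(0)=u$, and put
\[
E=\{u>0\},\qquad \tI=\tau[w,\mu\chi_E],\qquad \tII=\tau[v,(\mu-f)^+].
\]
\begin{itemize}
\item[(a)] Both stopping times have expectation $\int u$ and the same target
\begin{equation}\label{eq:nu}
\nu=\mu+\tfrac12\Delta u=f\chi_E+\mu\chi_{E^c}\le f .
\end{equation}
\item[(b)] For $\tI$ we have $w(t)=\int_t^\infty\eta\,dr$ and
$\nu_0=\mu\chi_{E^c}$, and for a.e.\ $t$,
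\[
\nu_t=\nu-f\chi_{\{w(t)>0\}}.
\]
\item[(c)] For $\tII$ we have $v(t)=\int_0^t\eta\,dr$ and $\nu_0=\mu\wedge f$, and
for a.e.\ $t$,
\[
\nu_t=f\chi_{\{v(t)>0\}}+\mu\chi_{\{v(t)=0\}}.
\]
\end{itemize}
Here $\eta$ and $\nu_t$ are the Eulerian variables of the stopping time in
question.
\end{theorem}

Thus the barriers $\{w=0\}$ and $\{v=0\}$ are closed, and they are monotone
forward and backward in time, respectively. The time $\tI$ is not randomized,
since it equals $\inf\{t\ge0:w(W_t,t)=0\}$. By \eqref{eq:nu}, $u$ solves the
elliptic obstacle problem $\frac12\Delta u=(f-\mu)\chi_{\{u>0\}}$.

\begin{proof}
{\bf Type (II).} Let $g=\mu-f$. From $g\le Hv\le g^+$ and $v\ge0$ we get
\[
(A_hg)^+\le v(h)/h\le A_h(g^+).
\]
So Theorem~\ref{thm:key} applies with $q=g^+$. It gives $v=v^{\tII}$, so $v$
increases in $t$, and it gives $Hv=g\chi_{\{v>0\}}$. Now \eqref{eq:euler} yields
the formula for $\nu_t$, and $Hv\ge g$ yields $\nu_t\le f$.

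The function $\bar u$ of Lemma~\ref{lem:ubar} is a stationary supersolution, so
$v(t)\le\bar u$. Hence the limit $u$ is bounded and compactly supported. By
\eqref{eq:step}, $\|u-P_hu\|_\infty\le Ch$, so $u$ is continuous, and Dini's
theorem makes the convergence uniform. We have $\E[\tII]=\int u<\infty$. Letting
$t\to\infty$ in the formula for $\nu_t$ and using \eqref{eq:target}, we obtain
\eqref{eq:nu}. Lastly,
\[
\Pb[\tII>0]=\lim_{h\downarrow0}\frac1h\int v(h)\,dx=\int g^+ .
\]
So almost every released particle has $\zeta>0$, and
$\nu_0=\mu-g^+=\mu\wedge f$.

\medskip

{\bf Type (I).} Since $Hu=\mu-\nu\ge-f$, comparison gives $0\le w\le u$. Thus
$q_h=(w(h)-u)/h$ vanishes off $E$. Formula \eqref{eq:duhamel} for $w-u$ reads
\[
q_h=-A_h\mu+\frac1h\int_0^hP_{h-r}\big(Hw(r)+\nu\big)\,dr .
\]
The function $Hw+\nu$ is bounded, and it vanishes a.e.\ on $\{w>0\}$, where
$Hw=-f$ and $\nu=f$. This set is a neighborhood of $(y,0)$ for every $y\in E$, so
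the last term tends to zero on $E$. Therefore Theorem~\ref{thm:key} applies with
$q=-\mu\chi_E$. It gives $\partial_tw=-\eta$ and $Hw=-f\chi_{\{w>0\}}$.

As $Hw\le0$, we have $w(t)\le P_tu\to0$. So $w(t)=\int_t^\infty\eta\,dr$ and
$v^{\tI}=u-w$. Now (a) follows from \eqref{eq:target}, and \eqref{eq:euler} gives
$\nu_t=\nu+Hw$. The value of $\nu_0$ is clear, since $\zeta>0$ when $W_0\in E$.
\end{proof}

\subsection{Well-posedness and universality}

\begin{theorem}[Well-posedness and universality]\label{thm:opt}
Assume \eqref{eq:room}. The unique minimizer in Problem~\ref{prob} is $\tI$ for
every cost of type \textup{(I)}, and $\tII$ for every cost of type \textup{(II)}.
In particular the optimal target is \eqref{eq:nu}, whatever the cost and its type.
\end{theorem}

For type (II), uniqueness refers to the joint law of the path and the stopping
time, as is usual for randomized stopping times.

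\begin{proof}
Let $\sigma$ be admissible. Write $(\tau,z,\eta_0)$ for $(\tI,w,\mu\chi_E)$ or
$(\tII,v,(\mu-f)^+)$, according to the type.

\medskip

{\bf Step 1.} We claim that for a.e.\ $x$ and all $t\ge0$,
\begin{equation}\label{eq:minimal}
\int_0^t\eta^\sigma(x,r)\,dr\ge v(x,t),\qquad
\int_t^\infty\eta^\sigma(x,r)\,dr\ge w(x,t).
\end{equation}
By \eqref{eq:euler}, $Hv^\sigma\ge\mu-f$, so comparison gives the first
inequality. For the second, let $\tilde z(t)=v^\sigma(T)-v^\sigma(t)\ge0$ for
$t\le T$, and put
\[
\epsilon_T=\|\eta^\sigma(T)\|_\infty+\|u-v(T)\|_\infty .
\]
Then $\epsilon_T\to0$ as $T\to\infty$, by \eqref{eq:decay} and
Theorem~\ref{thm:sat}. From \eqref{eq:euler} and the first inequality,
\[
H\tilde z=-\eta^\sigma(T)-(\nu_T^\sigma-\nu_t^\sigma)\ge-f-\epsilon_T,
\qquad \tilde z(0)\ge u-\epsilon_T .
\]
Comparison gives $\tilde z(t)+(1+t)\epsilon_T\ge w(t)$, and we let $T\to\infty$.

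\medskip

{\bf Step 2.} Let $m_x$ be the variation measure of the monotone function
$L(x,\cdot)$. By Tonelli's theorem, $\int_0^\infty L\eta^\sigma\,dt$ equals, at the
point $x$,
\begin{align*}
&L(x,0)\int_0^\infty\eta^\sigma\,dr
+\int_0^\infty\Big(\int_t^\infty\eta^\sigma\,dr\Big)m_x(dt)
&&\text{for type (I)},\\
&L(x,\infty)\int_0^\infty\eta^\sigma\,dr
+\int_0^\infty\Big(\int_0^t\eta^\sigma\,dr\Big)m_x(dt)
&&\text{for type (II)}.
\end{align*}
By \eqref{eq:minimal} and Theorem~\ref{thm:sat}, $\tau$ minimizes every term. So
$\mathcal C(\sigma)\ge\mathcal C(\tau)$, and $\mathcal C(\tau)$ is finite. Since
$m_x$ charges every interval, equality of the costs forces equality in the
relevant half of \eqref{eq:minimal} for a dense set of $t$, for a.e.\ $x$. Then
$\eta^\sigma=\eta^\tau$ a.e.

\medskip

{\bf Step 3.} Suppose that $\eta^\sigma=\eta^\tau$. By \eqref{eq:euler},
$\nu^\sigma_t=\nu^\tau_t$ for a.e.\ $t$, and hence for all $t\ge0$ by right
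continuity. So $(W_\sigma,\sigma)$ and $(W_\tau,\tau)$ have the same law. Two
things follow on the event $\{\sigma>0\}$. First, $z(W_\sigma,\sigma)=0$, so that
$\sigma\ge\zeta$. Second, $W_0$ has distribution $\mu-\nu^\tau_0=\eta_0$. The
Markov property at time $0$ gives
\[
\E[\zeta\,;\ \sigma>0]=\int\eta_0(x)\,\E_x[\zeta]\,dx=\E[\tau]=\E[\sigma]<\infty .
\]
Hence $\sigma=\zeta$ on $\{\sigma>0\}$. Given $W_0=x$, this event is independent
of the path and has probability $\eta_0(x)/\mu(x)$. So $\sigma$ is the rule of
Definition~\ref{def:tau}.
\end{proof}

\begin{remark}\label{rmk:fixed}
If $\mu\le_{SH}\bar\nu$ and we take $f=\bar\nu$, every admissible target equals
$\bar\nu$, because the masses agree. So Theorem~\ref{thm:opt} contains the
existence, optimality and uniqueness of the Root and Rost embeddings for bounded,
compactly supported densities. For general $f$, the bound $u\le\bar u$ shows that
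$\nu\le_{SH}\bar\nu$ for every $\bar\nu$ as in \eqref{eq:room}. This is the shadow
property of \cite[Remark 7.7]{KK}.
\end{remark}

\subsection{Monotonicity and its consequences}

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $(\mu_i,f_i)$, $i=1,2$, satisfy \eqref{eq:room}.
\begin{itemize}
\item[(a)] If $\mu_1\le\mu_2$ and $f_1\ge f_2$, then $v_1\le v_2$ and
$w_1\le w_2$. The optimal stopping times of either type satisfy $\tau_1\le\tau_2$
on paths started from $\mu_1$, provided that one uniform random variable decides
both releases.
\item[(b)] If $\mu_1\le\mu_2$ and $f_1=f_2$, then $\nu_1\le\nu_2$.
\item[(c)] If $f_1=f_2$, then $\|(\nu_1-\nu_2)^+\|_1\le\|(\mu_1-\mu_2)^+\|_1$. For
$f\equiv1$ we have $\|\nu\|_{BV}\le\|\mu\|_{BV}$.
\end{itemize}
\end{theorem}

Taking for $f_2$ any target of $\mu_2$ below $f_1$, part (a) includes
\cite[Theorem 7.1(1)]{KK}.

\begin{proof}
(a) The function $v_2$ is a supersolution for the first pair, so $v_1\le v_2$ and
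$u_1\le u_2$. In the same way $w_1\le w_2$. Hence $\zeta_1\le\zeta_2$. The release
probabilities $\chi_{E_i}$ and $(1-f_i/\mu_i)^+$ are ordered as well.

(b) On $E_2$ we have $\nu_1\le f=\nu_2$. Off $E_2\supset E_1$ we have
$\nu_1=\mu_1\le\mu_2=\nu_2$.

(c) Here we follow \cite{KK}. Let $\nu'$ be the optimal target of
$\mu_1\wedge\mu_2$. By (b) and conservation of mass,
\[
\int(\nu_1-\nu_2)^+\le\int(\nu_1-\nu')=\int(\mu_1-\mu_2)^+ .
\]
For $f\equiv1$, apply this to translates of $\mu$. It gives
$\int|D\nu\cdot e|\le\int|D\mu\cdot e|$ for every unit vector $e$, and we average
over $e$.
\end{proof}

The next bound, and the idea of its proof, are those of \cite[Theorem 8.6]{KK}.

\begin{corollary}\label{cor:time}
If $f\ge\delta>0$, then $w(t)=0$ whenever $\delta(2\pi t)^{d/2}>\|\mu\|_1$. In
particular $\tI$ is bounded.
\end{corollary}

\begin{proof}
The density $\eta(t)$ of $\tI$ vanishes off the bounded open set
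$E_t=\{w(t)>0\}$. By Theorem~\ref{thm:sat}(b) and \eqref{eq:decay}, for a.e.\ $t$,
\[
\delta|E_t|\le\int_{E_t}f=\Pb[\tI>t]=\int_{E_t}\eta(t)
\le(2\pi t)^{-d/2}\|\mu\|_1|E_t| .
\]
So $E_t$ is empty for the stated $t$.
\end{proof}

\section{Global-time existence and uniqueness for the Stefan problem}
\label{sec:stefan}

In this section we read \eqref{eq:euler} as the time-integrated Stefan problem.
Except in Lemma~\ref{lem:pos}, sets are compared up to null sets.

\subsection{Consistency with the Stefan problem}

\begin{definition}
A nonnegative $\eta\in L^1(\R^d\times(0,\infty))$ is a \emph{weak solution} of
$(St_1)$, respectively $(St_2)$, with initial data $(\eta_0,E)$ if the following
hold. The sets $E_t=\{\eta(t)>0\}$ decrease, respectively increase, in $t$. They
converge to $E$ as $t\downarrow0$. For all
$\varphi\in C_c^\infty(\R^d\times[0,\infty))$,
\[
\iint\Big[(\eta\mp\chi_{E_t})\varphi_t+\tfrac12\eta\Delta\varphi\Big]dx\,dt
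+\int(\eta_0\mp\chi_E)\varphi(\cdot,0)\,dx=0,
\]
with the upper sign for $(St_1)$. For $(St_1)$ we write $Z=\bigcap_{t>0}E_t$ for
the set that never freezes.
\end{definition}

This is the notion of \cite{KK}, with the initial term signed as integration by
parts requires (compare \cite[Definition 2.1]{CKM}). The identity is equivalent to
\begin{equation}\label{eq:weak}
\eta(t)\mp\chi_{E_t}=\eta_0\mp\chi_E+\tfrac12\Delta\int_0^t\eta\,dr
\qquad\text{for a.e.\ }t .
\end{equation}

Let $z$ be $v$ or $w$. In the open set $\{z>0,\ t>0\}$ the source $Hz$ does not
depend on time, so $\partial_tz$ is caloric and smooth there. We take
$\eta=|\partial_tz|$ in this set and $\eta=0$ elsewhere as our version of the
optimal Eulerian flow.

\begin{lemma}\label{lem:pos}
For every $t>0$ we have $\{\eta(t)>0\}=\{z(t)>0\}$.
\end{lemma}

\begin{proof}
Let $z(y,T)>0$. If $z=v$, then $v(y,t)>0$ and $\eta(y,t)>0$ for some $t<T$,
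because $v(y,0)=0$. The segment $\{y\}\times[t,T]$ lies in $\{v>0\}$, so
$\eta(y,T)>0$ by the strong maximum principle.

If $z=w$, let $O$ be the component of $\{w(T)>0\}$ that contains $y$. It is
bounded, and $w>0$ on $O\times(0,T]$. Suppose that $\eta(y,T)=0$. The strong
maximum principle gives $\eta=0$ on this cylinder, so $\frac12\Delta w(T)=f\ge0$
in $O$. Since $w(T)=0$ on $\partial O$, we get $w(T)\le0$ in $O$, a contradiction.
\end{proof}

\subsection{Stable Stefan problem}

\begin{theorem}\label{thm:St2}
Let $\Sigma$ be compact, and let $\eta_0$ be bounded, positive on $\Sigma$ and
zero elsewhere. Put $\mu=\eta_0+\chi_\Sigma$ and $f\equiv1$. The optimal flow
$\eta$ of type \textup{(II)} is the unique weak solution of $(St_2)$ with initial
data $(\eta_0,\Sigma)$.
\end{theorem}

\begin{proof}
On $\{v(t)=0\}$ we have $\mu=\nu_t\le1$, and hence $\mu=0$. By
Theorem~\ref{thm:sat}(c) and Lemma~\ref{lem:pos}, $\nu_t=\chi_{E_t}$. This
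decreases to $\nu_0=\chi_\Sigma$ as $t\downarrow0$, and \eqref{eq:euler} is
exactly \eqref{eq:weak}.

If $\tilde\eta$ is another weak solution, then $\tilde v=\int_0^t\tilde\eta\,dr$
satisfies $H\tilde v=\mu-\chi_{\tilde E_t}\ge\mu-1$. Equality holds where
$\tilde v>0$, because $\tilde E_t$ increases. So $\tilde v=v$ by
Lemma~\ref{lem:obstacle}.
\end{proof}

\subsection{Supercooled Stefan problem}

From now on $K$ is compact or empty and $f=\chi_{K^c}$. We write $\eta$ for the
optimal flow of type (I), and we keep the notation $u,w,E$ of
Theorem~\ref{thm:sat}. By Lemma~\ref{lem:pos}, the sets $E_t=\{\eta(t)>0\}$
decrease in $t$, and their union is $E$. The two versions of the existence theorem
in \cite{KK} are the cases $K=\emptyset$ and $K\supset\supp\mu$ of the next
result.

\begin{theorem}[Global-time existence]\label{thm:St1}
Suppose that $\mu>1$ on $\{\mu>0\}\setminus K$. Then $E\supset\{\mu>0\}$,
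$\nu=\chi_{E\setminus K}$ and $Z\subset K$. Moreover:
\begin{itemize}
\item[(a)] $\eta$ is a weak solution of $(St_1)$ with initial data $(\mu,E)$ if
and only if $Z=E\cap K$. This is the case whenever $|\partial K|=0$.
\item[(b)] If $K=\emptyset$, then $\eta$ vanishes in finite time.
\item[(c)] Every component of the interior of $K$ that meets $\supp\mu$ lies in
$Z$. In particular $Z=K$ if $K=\supp\mu$ and $|\partial K|=0$.
\end{itemize}
\end{theorem}

For an arbitrary $\mu$ one can take for $K$ any closed ball with $\supp\mu$ in its
interior. This gives the class of initial domains announced in the introduction.

\begin{proof}
Off $E$ we have $\mu=\nu\le f$, which by hypothesis forces $\mu=0$. Hence
$\nu=\chi_{E\setminus K}$. By Theorem~\ref{thm:sat}(b),
$|E_t\setminus K|=\Pb[\tI>t]\to0$, so $Z\subset K$. Equation \eqref{eq:euler}
becomes
\[
\eta(t)-\chi_{E_t\setminus K}
=\mu-\chi_{E\setminus K}+\tfrac12\Delta\int_0^t\eta\,dr .
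\]
So \eqref{eq:weak} holds precisely when $E_t\cap K=E\cap K$ for a.e.\ $t$, that
is, when $Z=E\cap K$.

Let $O$ be a component of the interior of $K$. In $O\times(0,\infty)$ the function
$w$ is nonnegative and caloric. If $O$ meets $E$, the strong maximum principle
makes $w$ positive there, so $O\subset Z$. This completes (a). It also proves (c),
because an open set that meets $\supp\mu$ carries $\mu$-mass and therefore meets
$E$. Part (b) is Corollary~\ref{cor:time}.
\end{proof}

\subsection{The set that never freezes determines the solution}

The uniqueness theorem needs no condition on $\partial K$ or on the size of $\mu$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\tilde\eta$ be a weak solution of $(St_1)$ with initial data
$(\mu,\tilde E)$, and suppose that $\tilde Z=\tilde E\cap K$. Then $\tilde E=E$,
$\tilde\eta=\eta$ and $\nu=\chi_{E\setminus K}$.
\end{theorem}

\begin{proof}
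Put $\tilde w(t)=\int_t^\infty\tilde\eta\,dr$ and $\tilde u=\tilde w(0)\in L^1$.
Since $\tilde E_t$ decreases, we have $\{\tilde w(t)>0\}\subset\tilde E_t$ and
$\{\tilde u>0\}=\tilde E$. In \eqref{eq:weak}, let $t\to\infty$ along a sequence on
which $\|\tilde\eta(t)\|_1\to0$, and then subtract the result from
\eqref{eq:weak}. This gives
\begin{equation}\label{eq:tilde}
\tfrac12\Delta\tilde u=\chi_{\tilde E\setminus\tilde Z}-\mu,
\qquad H\tilde w=-\chi_{\tilde E_t\setminus\tilde Z}.
\end{equation}
By hypothesis, the right sides are $f\chi_{\tilde E}-\mu$ and
$-f\chi_{\tilde E_t}$.

By \eqref{eq:step}, $\|\tilde u-P_h\tilde u\|_\infty\le Ch$. As $\tilde u$ is
integrable, it is therefore continuous and tends to zero at infinity. It is a
stationary supersolution for $g=\mu-f$, so $\tilde u\ge v(t)$ for all $t$, and
$\tilde u\ge u$. On the open set $\{\tilde u>u\}\subset\tilde E$ we have
$\frac12\Delta(\tilde u-u)=f-\nu\ge0$. By the maximum principle this set is empty.
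So $\tilde u=u$, which gives $\tilde E=E$ and $\nu=\chi_{E\setminus K}$.

Now $\tilde w$ is a solution for $g=-f$ with $\tilde w(0)=u$. By
Lemma~\ref{lem:obstacle}, $\tilde w=w$, and so $\tilde\eta=\eta$.
\end{proof}

\begin{corollary}[Weak-strong uniqueness]\label{cor:ws}
Let $K=\emptyset$. A weak solution of $(St_1)$ with initial density $\mu$ that
vanishes in finite time must be $\eta$, with initial domain $E$. If $\mu>1$ on
$\{\mu>0\}$, then $\eta$ is such a solution, and it is the only weak solution with
initial data $(\mu,E)$.
\end{corollary}

\begin{proof}
Only the last assertion does not follow at once from Theorems~\ref{thm:St1} and
\ref{thm:unique}. The identities \eqref{eq:tilde} hold for every weak solution. If
$\tilde E=E$, integrating the first one gives $|E\setminus\tilde Z|=\int\mu=|E|$.
So $\tilde Z$ is null, and Theorem~\ref{thm:unique} applies.
\end{proof}

By Theorems~\ref{thm:St1} and \ref{thm:unique}, when $K\supset\supp\mu$ a weak
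solution with $\tilde Z=\tilde E\cap K$ exists if and only if $Z=E\cap K$. We end
by showing that this condition can fail.

\begin{example}\label{ex:cantor}
Let $d=1$. Starting from $[0,1]$, remove from each of the $2^n$ intervals of
generation $n\ge0$ the open middle interval of length $\frac18\,2^{-3n/2}$. The
removed length is less than $\frac12$ in total. So the remaining Cantor set $K$
has positive measure, and it is the support of $\mu=\chi_K$.

Every interval $I$ of length at most $1$ satisfies
\begin{equation}\label{eq:gaps}
|I\setminus K|\ge c|I|^{3/2}.
\end{equation}
This is clear if the middle third of $I$ misses $K$. Otherwise $I$ contains an
interval of the generation $n$ for which $2^{-n}\le|I|/3<2^{1-n}$, and with it a
gap of length $\frac18\,2^{-3n/2}$.

Let $m(t)=\int w(t)\,dx$, so that $m'(t)=-\Pb[\tI>t]=-|E_t\setminus K|$ for
a.e.\ $t$. We have $\frac12w_{xx}=f\chi_{\{w>0\}}-\eta\ge-1$ and
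$\max w(t)\ge m(t)/|E|$. So $E_t$ contains an interval of length $c\sqrt{m(t)}$
around a maximum point of $w(t)$. By \eqref{eq:gaps}, $m'\le-c\,m^{3/4}$, and $w$
vanishes in finite time.

Thus $Z=\emptyset$, while $E\cap K=K$ has positive measure. By
Theorem~\ref{thm:St1}(a), the optimal flow does not solve $(St_1)$ with data
$(\mu,E)$. By Theorem~\ref{thm:unique}, no weak solution with initial density
$\mu$ has $\supp\mu$ as its never-freezing set.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCGH} J.~Backhoff, A.~M.~G.~Cox, A.~Grass and M.~Huesmann,
Switching identities by probabilistic means, arXiv:2002.12840.

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G.~Cox and M.~Huesmann,
Optimal transport and Skorokhod embedding,
\emph{Invent. Math.} 208 (2017), 327--400.

\bibitem{CKK} S.~Choi, I.~C.~Kim and Y.-H.~Kim,
Existence for the supercooled Stefan problem in general dimensions,
arXiv:2402.17154.

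\bibitem{CKKN} R.~Chu, I.~Kim, Y.-H.~Kim and K.~Nam,
The nonlocal Stefan problem via a martingale transport, arXiv:2310.04640.

\bibitem{CKM} R.~Chu, I.~Kim and S.~Munoz,
The supercooled Stefan problem: fractal freezing and the fine structure of maximal
solutions, arXiv:2512.10138.

\bibitem{COT} A.~M.~G.~Cox, J.~Ob\l\'oj and N.~Touzi,
The Root solution to the multi-marginal embedding problem: an optimal stopping and
time-reversal approach, \emph{Probab. Theory Related Fields} 173 (2019), 211--259.

\bibitem{CW} A.~M.~G.~Cox and J.~Wang,
Root's barrier: construction, optimality and applications to variance options,
\emph{Ann. Appl. Probab.} 23 (2013), 859--894.

\bibitem{DeA} T.~De Angelis,
From optimal stopping boundaries to Rost's reversed barriers and the Skorokhod
embedding, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1098--1133.

\bibitem{DS} T.~De Angelis and G.~Stabile,
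On Lipschitz continuous optimal stopping boundaries,
\emph{SIAM J. Control Optim.} 57 (2019), 402--436.

\bibitem{DF} E.~DiBenedetto and A.~Friedman,
The ill-posed Hele-Shaw model and the Stefan problem for supercooled water,
\emph{Trans. Amer. Math. Soc.} 282 (1984), 183--204.

\bibitem{Duv} G.~Duvaut,
R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero
degr\'e), \emph{C. R. Acad. Sci. Paris S\'er. A} 276 (1973), 1461--1463.

\bibitem{GOR} P.~Gassiat, H.~Oberhauser and G.~dos Reis,
Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs,
\emph{Stochastic Process. Appl.} 125 (2015), 4601--4631.

\bibitem{GOZ} P.~Gassiat, H.~Oberhauser and C.~Z.~Zou,
A free boundary characterisation of the Root barrier for Markov processes,
\emph{Probab. Theory Related Fields} 180 (2021), 33--69.

\bibitem{GKP} N.~Ghoussoub, Y.-H.~Kim and A.~Z.~Palmer,
PDE methods for optimal Skorokhod embeddings,
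\emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No.~113.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{GS} B.~Gustafsson and M.~Sakai,
Properties of some balayage operators, with applications to quadrature domains and
moving boundary problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem{KK} I.~C.~Kim and Y.-H.~Kim,
The Stefan problem and free targets of optimal Brownian martingale transport,
\emph{Ann. Appl. Probab.} 34 (2024); arXiv:2110.03831.

\bibitem{McC} T.~R.~McConnell,
The two-sided Stefan problem with a spatially dependent latent heat,
\emph{Trans. Amer. Math. Soc.} 326 (1991), 669--699.

\bibitem{Root} D.~H.~Root,
The existence of certain stopping times on Brownian motion,
\emph{Ann. Math. Statist.} 40 (1969), 715--718.

\bibitem{Rost71} H.~Rost,
The stopping distributions of a Markov process,
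\emph{Invent. Math.} 14 (1971), 1--16.

\bibitem{Rost76} H.~Rost,
Skorokhod stopping times of minimal variance,
\emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer,
1976, 194--208.

\end{thebibliography}

\end{document}
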